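\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\title{A Strongly Polynomial Algorithm and Tight Query Bounds\\ for Minimizing $k$-Distant Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set function on $n$ elements is $k$-distant submodular if it obeys the submodular inequality on all pairs of sets that differ in $k$ or more elements.
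Mizutani showed that an integer-valued function of this kind, with absolute values at most $B$, can be minimized in time polynomial in $n^k$ and $\log B$.
For every fixed $k$, we give a deterministic strongly polynomial algorithm that uses $O(n^{\lfloor k/2\rfloor}+n^{15})$ function evaluations.
We also show that $\Omega(n^{\lfloor k/2\rfloor})$ evaluations are necessary, even with randomization.
The query complexity is therefore $\Theta(n^{\lfloor k/2\rfloor})$ for every fixed $k\ge 30$.
\end{abstract}

\section{Introduction}
Let $f$ be a set function on a ground set $S$ of size $n$, accessed through an oracle that evaluates it.
The function is \textit{submodular} when
\begin{equation}\label{eq:sub}
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)
\end{equation}
for all $X,Y\subseteq S$.
Gr\"otschel, Lov\'asz, and Schrijver minimized submodular functions by the ellipsoid method, first in polynomial time \cite{gls81} and then in strongly polynomial time \cite{gls88}.
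Combinatorial algorithms are due to Iwata, Fleischer, and Fujishige \cite{iff} and to Schrijver \cite{schrijver}.
A recent algorithm of Ene and Nguyen \cite{ene} needs only $O(n^2\log n)$ evaluations, while deterministic algorithms need $\Omega(n\log n)$ \cite{cgjs}.

Mizutani \cite{mizutani} calls $f$ \textit{$k$-distant submodular} if (\ref{eq:sub}) is required only when the symmetric difference $X\sd Y$ has at least $k$ elements.
The case $k=2$ is ordinary submodularity.
The examples in \cite{mizutani} include cut functions with some negative weights, perturbations of strictly submodular functions, and the following class.

\begin{ex}[$p/q$-Submodular function]\label{ex:pq}
A function is \textit{$p/q$-submodular} if, among any $q$ distinct sets, at least $p$ pairs satisfy (\ref{eq:sub}).
If $q\ge 3$ and $\binom{q-1}{2}<p\le\binom q2$, then such a function is $(2q-3)$-distant submodular \cite[Lemma 4.1]{mizutani}.
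This covers the $2/3$-submodular functions of Mizutani and Yoshida \cite{my}.
\end{ex}

The main theorem of \cite{mizutani} states that an integer-valued $k$-distant submodular function with absolute values at most $B$ can be minimized with a number of evaluations and arithmetic operations polynomial in $n^k$ and $\log B$.
Each iteration of that algorithm solves a linear program with on the order of $n^{k-1}$ constraints.
We know of no later improvement.
Our main result removes the dependence on $B$ and lowers the exponent.

\begin{thm}\label{thm:main}
Fix $k\ge 2$.
There is a deterministic strongly polynomial algorithm that finds a minimizer of a $k$-distant submodular function $f:2^S\to\mathbb{Q}$ with
\[
O\bigl(n^{\lfloor k/2\rfloor}+n^{15}\bigr)
\]
evaluations of $f$ and $O(n^{\lfloor k/2\rfloor+3}+n^{c})$ arithmetic operations.
Here $c$ is an absolute constant, and the hidden factors depend only on $k$.
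\end{thm}

The first term cannot be improved.

\begin{thm}\label{thm:lower}
Let $n\ge k\ge 2$.
Any randomized algorithm that minimizes every integer-valued $k$-distant submodular function on $S$ with probability at least $2/3$ makes at least $\frac23\binom{n}{\lfloor k/2\rfloor}-1$ evaluations in the worst case.
\end{thm}

Thus, for every fixed $k\ge 30$, the deterministic and randomized query complexities are both $\Theta(n^{\lfloor k/2\rfloor})$.
For smaller $k$ we obtain strong polynomiality, but the two bounds do not match.
The hidden factors grow quickly with $k$, and we claim no improvement over \cite{mizutani} when $k$ grows with $n$.

The algorithm has three parts.
The first corrects Edmonds' greedy vector \cite{edmonds} of an ordering, using $O(n)$ evaluations, so that it gives a lower bound on $f$ at every set far from the prefixes of the ordering.
A cutting-plane method with these vectors lists $O(n^6)$ sets, one of which is within bounded distance of a minimizer.
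The second part reduces the list to a bounded number of families that are almost chains.
The third part walks from these families to a minimizer, one element at a time.

The last two parts rest on one principle.
Suppose that $Z$ is near a minimizer, and that we know a set of small value that is larger than $Z$ by sufficiently many elements.
Then either we can name a bounded number of elements, one of which leads closer to a minimizer, or the values between $Z$ and the minimizer are smaller still.
We show that the smallest values obtainable from $Z$ by changing about $k/2$ elements supply a set for which the second alternative is impossible.
The search for these values is the only step whose exponent depends on $k$.

\paragraph{Related work.}
That the sets near the prefixes of an ordering are the ones that matter is the insight of \cite[Lemma 3.1]{mizutani}, which extends \cite{my}.
There it is obtained by uncrossing a dual solution.
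We use neither that lemma nor the linear program behind it.
Our cutting-plane routine is a standard combination of the ellipsoid method \cite{gls88} with the rounding of Frank and Tardos \cite{ft}.
The local search borrows the use of implications between elements from \cite{iff}, and the separation of a small unknown set by hashing from color-coding \cite{ayz,cw}.
For submodular functions, finding a minimizer near a given set is the sparse minimization problem studied by Graur, Jiang, and Sidford \cite{gjs}.
The lower bound modifies the function used to prove $W[1]$-hardness in \cite[Section 5]{mizutani}.
Read as an oracle construction, that function already gives the exponent $\lfloor (k-1)/2\rfloor$, so Theorem~\ref{thm:lower} gains a factor of $n$ for even $k$ only.

\paragraph{Organization.}
Section \ref{sec:pre} fixes notation and develops the subroutines.
Section \ref{sec:algo} proves Theorem \ref{thm:main}, Section \ref{sec:app} draws two consequences, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

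\section{Preliminaries}\label{sec:pre}
From now on $k\ge2$ is fixed and $m=\lfloor k/2\rfloor$, so $k\le 2m+1$.
The function $f:2^S\to\mathbb{Q}$ is $k$-distant submodular, and constants in $O(\cdot)$ depend only on $k$.
We write $\chi_X$ for the incidence vector of $X$ and put $x(X)=\sum_{e\in X}x_e$.
The \textit{prefixes} of an ordering $e_1,\ldots,e_n$ are the sets $U_i=\{e_1,\ldots,e_i\}$ for $0\le i\le n$.
Two quantities appear only in the analysis:
\[
h(X)=f(X)-\min f,\qquad d(X)=\min\{|X\sd X^*| \mid X^*\text{ minimizes }f\}.
\]
Call $X$ and $Y$ \textit{distant} if $|X\sd Y|\ge k$.
Since $h\ge0$,
\begin{equation}\label{eq:height}
\max\{h(X\cup Y),\,h(X\cap Y)\}\le h(X)+h(Y)\quad\text{for distant }X,Y.
\end{equation}
For $e\notin A$, let $\partial_ef(A)=f(A\cup\{e\})-f(A)$.
Applying (\ref{eq:sub}) to $A\cup\{e\}$ and $A'$ gives
\begin{equation}\label{eq:dr}
\partial_ef(A)\ge\partial_ef(A')\quad\text{if }A\subseteq A'\subseteq S\setminus\{e\}\text{ and }|A'\setminus A|\ge k-1.
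\end{equation}
The function $X\mapsto f(S\setminus X)$ is also $k$-distant submodular.
The \textit{mirror image} of a step or a statement is obtained by applying it to this function and to the complements of the sets at which $f$ is considered.

The following lemma, which does not involve $f$, contains all our uses of the ellipsoid method.

\begin{lem}\label{lem:game}
There is a deterministic strongly polynomial procedure with $O(n^5)$ rounds that, in each round, proposes an ordering of $S$ and receives an arbitrary vector $x\in\mathbb{Q}^S$, and that has the following property.
For every $X\subseteq S$ there is a round in which $x(X)\ge\min_i x(U_i)$, where the $U_i$ are the prefixes proposed in that round.
\end{lem}
\begin{proof}
The case $n\le1$ is trivial. Otherwise we use two known results.
\begin{itemize}
\item Given $x\in\mathbb{Q}^S$, one can find in strongly polynomial time $\bar x\in\mathbb{Z}^S$ with $\|\bar x\|_\infty\le\Gamma:=2^{4n^3}(n+1)^{n(n+2)}$ such that $\bar x^\top y$ and $x^\top y$ have the same sign for all $y\in\{0,\pm1\}^S$ \cite{ft}.
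\item The central-cut ellipsoid method \cite[Theorem 3.2.1]{gls88} generates points $w$ and receives for each of them a nonzero vector $a$. After $O(n\log(1/\varepsilon)+n^2\log n)$ steps, with numbers of polynomial length, it has an ellipsoid of volume at most $\varepsilon$. This ellipsoid contains every convex subset of $[0,1]^S$ that satisfies all the cuts $a^\top z\le a^\top w$.
\end{itemize}
Run the ellipsoid method with $\varepsilon=\delta^n/2$, where $\delta=1/(n\Gamma)$. It takes $O(n^5)$ steps.
If $w\notin[0,1]^S$, cut with a violated bound.
Otherwise propose an ordering by nonincreasing $w$ and receive $x$.
If $x=0$, the property holds and we stop. If not, cut with $\bar x$.

Suppose that some $X$ satisfies $x(X)<\min_ix(U_i)$ in every round.
Then $\bar x(X)\le\bar x(U_i)-1$ for all $i$.
Since $w$ is a convex combination of the $\chi_{U_i}$, we get $\bar x(X)\le\bar x^\top w-1$.
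Hence every $z\in[0,1]^S$ with $\|z-\chi_X\|_\infty\le\delta$ satisfies all the cuts.
These points form a box of volume $\delta^n>\varepsilon$, a contradiction.
\end{proof}

The greedy vector need not be a lower bound on $f$.
It does, however, bound the marginal values at sets that omit enough earlier elements.
This gives an ascent step.

\begin{lem}\label{lem:rate}
Given $Y\subseteq Y'\subseteq S$, we can find with $O(n^6)$ evaluations a number $\lambda\ge0$ and a set $A\subseteq Y'\setminus Y$, nonempty if $\lambda>0$, such that $f(Y\cup A)=f(Y)-\lambda|A|$ and
\[
f(X\cap Y)\le f(X)+\lambda|X\setminus Y|\quad\text{for all }X\subseteq Y'\text{ with }|Y\setminus X|\ge k-1.
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:game} to the ground set $Y'\setminus Y$.
For a proposed ordering $e_1,e_2,\ldots$, let $g_{e_i}=\partial_{e_i}f(Y\cup U_{i-1})$.
Let $\mu$ be the maximum of $0$ and the ratios $(f(Y)-f(Y\cup U_i))/i$ for $i\ge1$.
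Answer with $x_e=g_e+\mu$. Then $x(U_i)\ge0$ for all $i$.
Let $\lambda$ be the largest $\mu$ over all rounds.
Let $A$ be a prefix attaining it, or $A=\emptyset$ if $\lambda=0$.

For $X$ as in the statement, take a round with $x(X\setminus Y)\ge0$. By (\ref{eq:dr}),
\[
f(X)-f(X\cap Y)=\sum_{e_i\in X\setminus Y}\partial_{e_i}f\bigl(X\cap(Y\cup U_{i-1})\bigr)\ge g(X\setminus Y)\ge-\lambda|X\setminus Y|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ascent}
Each of the following can be computed with $O(n^7)$ evaluations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $Y\subseteq Y'$, a set $L$ with $Y\subseteq L\subseteq Y'$ and $f(L)\le f(Y)$, such that $f(X\cap L)\le f(X)$ for all $X\subseteq Y'$ with $|Y\setminus X|\ge k-1$.
\item Given $Y$ and a positive integer $\kappa$, a set $E(Y)\subseteq S\setminus Y$ with $|E(Y)|\le\kappa$, such that
\[
h(X\cap Y)\le h(X)+\frac{|X\setminus Y|}{\kappa}\,h(Y)
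\]
for all $X\subseteq S\setminus E(Y)$ with $|Y\setminus X|\ge k-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Y_0=Y$ and $Y_{i+1}=Y_i\cup A_i$, where $(\lambda_i,A_i)$ is given by Lemma \ref{lem:rate} for $Y_i\subseteq Y'$.
For (a), stop at the first $i$ with $\lambda_i=0$, and let $L=Y_i$.

For (b), take $Y'=S$ and stop at the first $i$ with $\lambda_i=0$ or $|Y_{i+1}\setminus Y|>\kappa$.
Let $E(Y)=Y_i\setminus Y$.
Some $j\le i$ satisfies $\lambda_j\le h(Y)/\kappa$.
This is clear if $\lambda_i=0$. Otherwise it follows from
\[
h(Y)\ge f(Y)-f(Y_{i+1})=\sum_{j\le i}\lambda_j|A_j|\quad\text{and}\quad\sum_{j\le i}|A_j|>\kappa.
\]
If $X$ avoids $E(Y)$, then $X\cap Y_j=X\cap Y$ and $X\setminus Y_j=X\setminus Y$.
The inequality of Lemma \ref{lem:rate} for $Y_j$ now gives (b).
\end{proof}

We also need a standard hash family \cite{cw}.

\begin{lem}\label{lem:hash}
For a positive integer $R$, we can construct a multiset $\cP$ of $O((n+R)^2)$ subsets of $S$ with the following property.
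Whenever $|T|\le R$ and $v\notin T$, at least $|\cP|/(8R)$ members of $\cP$ include $T$ and avoid $v$.
\end{lem}
\begin{proof}
Take a prime $p$ between $\max\{n,2R\}$ and twice this number, and regard $S$ as a set of residues modulo $p$.
Let $t=\lfloor p/(2R)\rfloor$, so that $1/(4R)\le t/p\le1/(2R)$.
For each pair of residues $(a,b)$, put the set $\{u\in S\mid (au+b\bmod p)\ge t\}$ into $\cP$.
For random $(a,b)$, the residues $au+b$ are uniform and pairwise independent.
Hence the required event has probability at least $(t/p)(1-Rt/p)\ge1/(8R)$.
\end{proof}

\section{A strongly polynomial algorithm}\label{sec:algo}
The algorithm outputs a set of least value among all the sets it evaluates.
It therefore suffices to show that a minimizer is evaluated at some point.

\subsection{Finding a set near a minimizer}
Put $R_0=70k^3$.

\begin{lem}\label{lem:greedy}
Given an ordering of $S$ with prefixes $U_0,\ldots,U_n$, we can compute with $O(n)$ evaluations a vector $x\in\mathbb{Q}^S$ such that
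\begin{enumerate}[label=\textup{(\roman*)}]
\item $x(U_i)\ge f(U_i)-f(\emptyset)$ for all $i$, and
\item $x(X)\le f(X)-f(\emptyset)$ for every $X$ with $\min_i|X\sd U_i|>R_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Name the elements $1,\ldots,n$ in the given order.
Set $U_i=\emptyset$ for $i<0$ and $U_i=S$ for $i>n$.
Let $\ell=2k$ and $g_i=\partial_if(U_{i-1})$, and define
\begin{align*}
\alpha_i&=\max\{\partial_if(A)-g_i\mid U_{i-1}\subseteq A\subseteq U_{i+\ell}\setminus\{i\}\},\\
\beta_i&=\max\{g_i-\partial_if(A)\mid U_{i-1-\ell}\subseteq A\subseteq U_{i-1}\}.
\end{align*}
These numbers are nonnegative, and each takes $O(1)$ evaluations.
In this proof, a \textit{pair} means $(i,j)$ with $1\le i<j\le\min\{i+\ell,n\}$.
Put $\tau_{ij}=\min\{\alpha_i,\beta_j\}$ and
\[
x=g+\frac1{2\ell}\sum_{(i,j)}\tau_{ij}\bigl(\chi_{\{i\}}-\chi_{\{j\}}\bigr).
\]
A prefix that contains $j$ also contains $i$, so (i) holds.

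Fix $X$ as in (ii), and let $\gamma(A)=f(A)-f(\emptyset)-g(A)$.
A pair $(i,j)$ is \textit{split} if exactly one of $i,j$ is in $X$. It is \textit{forward} if $i\in X$ and $j\notin X$.
It \textit{touches} an interval $I$ of integers if $[i,j]\cap I\ne\emptyset$.
Let $t(I)$ be the largest $\tau_{ij}$ over the split pairs touching $I$, or $0$ if there are none.
Call $I$ \textit{inner} if $|I|=\ell$, at least $k-1$ elements of $S\setminus X$ precede $I$, and at least $k-1$ elements of $X$ follow $I$.

\begin{clm}\label{clm:peel}
Every inner interval $I$ satisfies
\[
\gamma(X)\ge\sum_{i\in X,\ i>\max I}\alpha_i+\sum_{j\notin X,\ j<\min I}\beta_j-\ell\, t(I).
\]
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:peel}]
For a window $[p,r]$ of elements, let $X[p,r]=U_{p-1}\cup(X\cap[p,r])$.
Then $X[1,n]=X$, while an empty window gives a prefix, on which $\gamma$ vanishes.
We shrink the window from $[1,n]$ to an empty one by deleting one end at a time.
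The \textit{gain} of a deletion is the resulting decrease of $\gamma(X[p,r])$, so the gains add up to $\gamma(X)$.
Deleting a left end in $X$ or a right end outside $X$ has gain $0$.
The other two cases are as follows.
\begin{itemize}
\item Deleting a right end $r\in X$ gains $\partial_rf(X[p,r-1])-g_r$.
By (\ref{eq:dr}), this is at least $\alpha_r$ if the window has $k-1$ or more elements outside $X$.
By definition, it is at least $-\beta_r$ if $r-p\le\ell$.
\item Deleting a left end $p\notin X$ gains $g_p-\partial_pf(X[p,r])$.
By (\ref{eq:dr}), this is at least $\beta_p$ if the window has $k-1$ or more elements of $X$.
By definition, it is at least $-\alpha_p$ if $r-p\le\ell$.
\end{itemize}

We first shrink the window to $I$.
Suppose that $I$ has at least $k$ elements outside $X$.
Delete from the left, while the window retains the elements of $X$ that follow $I$.
Then delete from the right, while it retains the elements of $I\setminus X$.
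If instead $I$ has at least $k$ elements of $X$, start from the right and argue symmetrically.
In both cases the total gain is at least the two sums in the claim.

The remaining $\ell$ deletions take place inside $I$.
At each step, either a deletion of gain $0$ is available, or $p\notin X$ and $r\in X$.
In the latter case the better of the two deletions gains at least $-\min\{\alpha_p,\beta_r\}=-\tau_{pr}\ge-t(I)$.
\end{proof}

Let $I$ be inner.
A forward pair $(i,j)$ to the right of $I$ has $\tau_{ij}\le\alpha_i$ with $i\in X$.
A forward pair to the left of $I$ has $\tau_{ij}\le\beta_j$ with $j\notin X$.
Each element is the first member of at most $\ell$ pairs and the second member of at most $\ell$ pairs.
So the two sums in Claim \ref{clm:peel} total at least $1/\ell$ times the sum of $\tau_{ij}$ over the forward pairs not touching $I$.

On the other hand, $x(X)-g(X)$ is $1/(2\ell)$ times the sum of $\tau_{ij}$ over the forward pairs, minus $1/(2\ell)$ times the sum over the other split pairs.
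At most $2\ell^2$ pairs touch $I$, and together they contribute at most $\ell\,t(I)$ to $x(X)-g(X)$.
Therefore
\begin{equation}\label{eq:slack}
f(X)-f(\emptyset)-x(X)\ge\frac1{2\ell}\sum_{\substack{(i,j)\text{ split,}\\ \text{not touching }I}}\tau_{ij}-2\ell\,t(I).
\end{equation}

Let $M=4\ell^2+1$, so that $R_0\ge2\ell M+2k$.
Since $|S\setminus X|>R_0$, there is a $(k-1)$th smallest element $a$ of $S\setminus X$.
Since $|X\sd U_a|>R_0$, more than $2\ell M+k$ elements of $X$ follow $a$.
Thus $[a+1,a+2\ell M]$ includes $M$ inner intervals separated by gaps of $\ell$ elements.
No pair touches two of them.
Choose $I$ among them with the least $t(I)$.
Each of the other intervals contributes at least $t(I)$ to the sum in (\ref{eq:slack}).
The right-hand side is then at least $\bigl((M-1)/(2\ell)-2\ell\bigr)t(I)=0$.
\end{proof}

\begin{cor}\label{cor:list}
With $O(n^6)$ evaluations we can list $O(n^6)$ sets, one of which satisfies $d(Z)\le R_0$.
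\end{cor}
\begin{proof}
Run Lemma \ref{lem:game} with the answers of Lemma \ref{lem:greedy}, and list all the proposed prefixes.
For a minimizer $X^*$, take a round and an index $i$ with $x(X^*)\ge x(U_i)$.
Either a prefix of that round is within distance $R_0$ of $X^*$, or Lemma \ref{lem:greedy} gives $f(X^*)\ge f(U_i)$, so that $d(U_i)=0$.
\end{proof}

\subsection{Probes and marked elements}\label{sec:probe}
We now describe the framework shared by the two remaining parts.
It has a parameter $R$, which will depend only on $k$. Put
\[
s=k+R,\qquad \kappa=9sR,
\]
and take $\cP$ from Lemma \ref{lem:hash}.
A \textit{pass} works on a family of sets called \textit{centers} and consists of $2^R$ \textit{stages}.
In each stage it executes $O(1)$ probes and marks $O(1)$ elements at each center.
The aim is to mark at $Z$ an element $e$ with $d(Z\sd\{e\})<d(Z)$.

\paragraph{Probes.}
An \textit{upper probe} at $Z$ is a set $Y\supseteq Z$ with $|Y\setminus Z|\ge s$.
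To execute it, compute for each $P\in\cP$ the set $L_P$ of Lemma \ref{lem:ascent}(a) for $Y\subseteq Y\cup P$.
Compute also the sets $E(Y)$ and $E(L_P)$ of Lemma \ref{lem:ascent}(b).
Mark at $Z$ the elements of $E(Y)$, and every element that lies in $E(L_P)$ for at least $|\cP|/(8R^2)$ members $P$.
This takes $O(n^9)$ evaluations and marks at most $\kappa+8R^2\kappa$ elements.

We regard a set $V\subseteq S$ as the change that turns $Z$ into $Z\sd V$.
We say that $V$ \textit{respects} the probe $Y$ if, for every $v\notin V\cup Y$, at least $|\cP|/(8R)$ members $P$ satisfy $V\subseteq L_P$ and $v\notin L_P$.
This condition depends only on $V\setminus Z$.
It is preserved under intersection and is satisfied by $S$.
It is also satisfied by $\emptyset$, by Lemma~\ref{lem:hash} and $L_P\subseteq Y\cup P$.

A \textit{lower probe} $Y\subseteq Z$ is the mirror image of an upper probe.
Whether $V$ respects it depends only on $V\cap Z$.

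\paragraph{Closed sets.}
In a given stage, $V$ is \textit{closed} at $Z$ if it respects all the probes executed at $Z$ in earlier stages of the pass.
Thus $\emptyset$ is closed, and $V$ is closed if and only if $V\setminus Z$ and $V\cap Z$ are both closed.
Every $U$ has a smallest closed superset $C_Z(U)$.
Note that $C_Z(\{u\})$ is disjoint from $Z$ if $u\notin Z$.

To compute $C_Z(U)$, start with $V=U$ and repeatedly add an element $v$ that violates the condition of some probe.
Such a $v$ belongs to every closed superset of $V$.
Hence in $O(n^3)$ operations, and without evaluations, we find $C_Z(U)$ or learn that it has more than $R$ elements.

\paragraph{Selection.}
To \textit{select $r$ sets} at $Z$ from a family $\cV$ of nonempty sets, discard the members with more than $R$ elements and evaluate $f(Z\sd V)$ for the others.
Then pick $V_1,V_2,\ldots$ in turn, each minimizing $f(Z\sd V)$ among the members disjoint from the earlier picks.
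Stop after $r$ picks, or when no member is available.
The selection is \textit{complete} if $r$ sets are picked.

\medskip
A center $Z$ is \textit{stuck} in a pass if $1\le d(Z)\le R$ and no element $e$ marked at $Z$ satisfies $d(Z\sd\{e\})<d(Z)$.
For a stuck center we fix a minimizer $X^*$ nearest to $Z$ and write
\[
T=Z\sd X^*,\qquad T^+=T\setminus Z,\qquad T^-=T\cap Z.
\]
No element of $T$ is marked at $Z$. We will use the following consequence repeatedly.
\begin{enumerate}[label=($*$)]
\item Suppose that the elements of the sets selected at $Z$ from $\cV$ are marked at $Z$, and that $\cV$ has a member $V\subseteq T$.
Then the selection is complete, and every pick satisfies $V_i\cap T=\emptyset$ and $h(Z\sd V_i)\le h(Z\sd V)$.
\end{enumerate}
Indeed, the picks avoid $T$, so $V$ is available at every step.

The next lemma is the principle described in the introduction.

\begin{lem}\label{lem:key}
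Let $Z$ be stuck. Then $T$ is closed in every stage.
Moreover, there is a stage in which the nonnegative numbers
\[
G^\pm=\max\{h(Z\sd V)-h(Z\sd(V\cup T^\pm))\mid V\subseteq T\text{ is closed}\}
\]
have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h(Z\sd V)\le G^++G^-$ for every closed $V\subseteq T$. In particular, $0<h(Z)\le G^++G^-$.
\item Every upper probe $Y$ executed at $Z$ in this stage with $Y\cap T^+=\emptyset$ satisfies $h(Y)\ge9sG^+$. The mirror image holds for lower probes and $G^-$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be any upper probe at $Z$, and let $v\notin T\cup Y$.
At least $|\cP|/(8R)$ members $P$ include $T$ and avoid $v$.
For each of them we have $v\notin L_P$, $X^*\subseteq Y\cup P$, and $|Y\setminus X^*|\ge s-R=k$.
By Lemma \ref{lem:ascent}(a), $X^*\cap L_P$ is a minimizer.
Since $Z\subseteq L_P$ and $X^*$ is nearest to $Z$, we get $T\subseteq L_P$.
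Hence $T$ respects $Y$.
Lower probes are symmetric, so $T$ is always closed.

The number of closed subsets of $T$ is at most $2^R$, is always positive, and never increases.
So in one of the $2^R$ stages it does not decrease.
In that stage, every closed subset of $T$ also respects the probes of the stage itself.
We prove (i) and (ii) for this stage.

Let $V\subseteq T$ be closed. Then $V\cup T^+$ is closed, and
\[
h(Z\sd V)\le G^++h(Z\sd(V\cup T^+))\le G^++G^-+h(X^*).
\]
This proves (i).

For (ii), let $V\subseteq T$ be closed and let $v\in T^+\setminus V$, so that $v\notin V\cup Y$.
At least $|\cP|/(8R)$ members $P$ satisfy $V\subseteq L_P$ and $v\notin L_P$.
Since no element of $T$ is marked, fewer than $R\cdot|\cP|/(8R^2)$ members satisfy $E(L_P)\cap T\ne\emptyset$.
So one of the sets $L_P$, which we call $L^v$, satisfies
\[
V\subseteq L^v,\qquad v\notin L^v,\qquad E(L^v)\cap T=\emptyset.
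\]
Start from $Z\sd(V\cup T^+)$ and intersect it with the sets $L^v$ for $v\in T^+\setminus V$, one after another.
The result is $Z\sd V$.
Every intermediate set lies in $Z\cup T^+$.
Hence it avoids $E(L^v)$, and it omits the at least $s$ elements of $Y\setminus Z\subseteq L^v$.
By Lemma \ref{lem:ascent}(b), each intersection raises $h$ by at most $h(L^v)/\kappa\le h(Y)/\kappa$ per element removed.
At most $R$ elements are removed in all.
Therefore $G^+\le R\,h(Y)/\kappa=h(Y)/(9s)$.
\end{proof}

We call the stage given by Lemma \ref{lem:key} the \textit{critical stage} of $Z$.
To show that a center is not stuck, we will exhibit a probe in its critical stage that violates (ii).

\subsection{Removing crossing centers}
In this subsection $R=R_0$.
Two sets $Z$ and $W$ \textit{cross} if $|Z\setminus W|\ge s$ and $|W\setminus Z|\ge s$.
Suppose that each center $Z$ comes with a set $W$ that crosses it and satisfies $f(W)\le f(Z)$.
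A \textit{crossing pass} performs the following steps and their mirror images at each center in each stage.
\begin{enumerate}[label=\arabic*.]
\item Execute the upper probe $Z\cup W$.
\item Select $s$ sets from $\{C_Z(\{u\})\mid u\in W\setminus Z\}$ and mark their elements.
If the selection is complete, execute the upper probe $Z\cup((V_1\cup\cdots\cup V_s)\cap W)$.
\end{enumerate}
The last set is an upper probe because the $V_i$ are disjoint and each of them meets $W\setminus Z$.

\begin{lem}\label{lem:cross}
No center is stuck in a crossing pass.
\end{lem}
\begin{proof}
Suppose that $Z$ is stuck, and consider its critical stage.
By symmetry we may assume $G^+\ge G^-$.
Then $0<h(Z)\le2G^+$ and $h(W)\le2G^+$.

If $T^+\cap W=\emptyset$, the probe $Z\cup W$ avoids $T^+$.
By (\ref{eq:height}) it satisfies $h(Z\cup W)\le4G^+$, contrary to Lemma \ref{lem:key}(ii).

Otherwise take $u\in T^+\cap W$.
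Since $T$ is closed, $C_Z(\{u\})\subseteq T$.
By ($*$) and Lemma \ref{lem:key}(i), the selection in Step 2 is complete, with $V_i\cap T=\emptyset$ and $h(Z\cup V_i)\le2G^+$.
Let $Q_i=(Z\cup V_i)\cap W$.
As $|Z\setminus W|\ge k$, the sets $Z\cup V_i$ and $W$ are distant, so $h(Q_i)\le4G^+$.
For the same reason, $Q_i$ is distant from every superset of $Z$.
The probe of Step 2 is $Y=Z\cup Q_1\cup\cdots\cup Q_s$.
Repeated use of (\ref{eq:height}) gives $h(Y)\le(4s+2)G^+<9sG^+$.
Since $Y$ avoids $T^+$, this again contradicts Lemma \ref{lem:key}(ii).
\end{proof}

Call a family \textit{$b$-nested} if it has at most $b$ members of each cardinality, and any two members with $|Z|\le|W|$ satisfy $|Z\setminus W|\le b$.
This property is preserved when all members are complemented.
Put $b_0=k+R_0$ and $R_1=R_0+2b_0$.

\begin{cor}\label{cor:nested}
With $O(n^{15})$ evaluations we can compute $b_0$-nested families $\cA_0,\ldots,\cA_{R_0-1}$ such that either a minimizer is evaluated or some member $A$ of some $\cA_i$ satisfies $d(A)\le R_1$.
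\end{cor}
\begin{proof}
Let $\cZ_0$ be the list of Corollary \ref{cor:list}.
For $i=0,\ldots,R_0-1$, proceed as follows.
Call $Z\in\cZ_i$ a \textit{survivor} if no $W\in\cZ_i$ with $f(W)\le f(Z)$ crosses it.
Let $\cA_i$ contain one survivor of each cardinality that occurs among the survivors.
Run a crossing pass on the other members of $\cZ_i$.
Let $\cZ_{i+1}$ consist of the sets $Z\sd\{e\}$ with $e$ marked at $Z$, and evaluate all of them.
Each list has $O(n^6)$ members, and each member costs $O(n^9)$ evaluations.

Two survivors of $\cZ_i$ cannot cross.
So $|Z|\le|W|$ implies $|Z\setminus W|<b_0$ for survivors.
Hence $\cA_i$ is $b_0$-nested, and every survivor is within distance $2b_0$ of a member of $\cA_i$.

Suppose that no minimizer is evaluated.
Start from a member of $\cZ_0$ with $d\le R_0$.
As long as the current set is not a survivor, Lemma \ref{lem:cross} gives a member of the next list with smaller $d$.
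Since $d$ never reaches $0$, we meet a survivor with $d\le R_0$ in one of $\cZ_0,\ldots,\cZ_{R_0-1}$.
\end{proof}

\subsection{Searching along a nested family}
In this subsection $R=R_1$, and the centers form a $b$-nested family $\cZ$ with $b=O(1)$.
There are $O(n)$ centers, so trying all changes of $m$ elements at every center would cost a factor of $n$ too much.
We therefore first compute sets $N(Z)$ of total size $O(n)$, and try only the changes that meet $N(Z)$.
A \textit{nested pass} performs the following steps in each stage.
\begin{enumerate}[label=\arabic*.]
\item For all centers $Z,W$ with $|W|\ge|Z|+s$, select $s$ sets at $Z$ from $\{C_Z(\{u\})\mid u\notin Z\cup W\}$, without marking anything.
Say that $Z$ \textit{dominates} $W$ if this selection is complete and $f(Z\cup V_i)\le f(W)$ for all $i$.
A center is \textit{free} if no center dominates it.
\item For each center $W$ that is not free, fix a center $Z$ that dominates it, with picks $V_1,\ldots,V_s$.
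Let $Y=W\cup Z\cup V_1\cup\cdots\cup V_s$.
At $W$, mark the elements of $Y\setminus W$ and execute the upper probe $Y$.
Put $N^+(W)=\emptyset$.
\item For each free center $Z$, let $W$ be a free center of least cardinality with $|W|\ge|Z|+s$.
At $Z$, mark the elements of the sets selected for $(Z,W)$ and execute the upper probe $Z\cup W$.
Put $N^+(Z)=W\setminus Z$.
If there is no such $W$, just put $N^+(Z)=S\setminus Z$.
\item Perform the mirror images of Steps 1--3, which give sets $N^-(Z)\subseteq Z$.
Let $N(Z)=N^+(Z)\cup N^-(Z)$.
\item At each center $Z$, evaluate $f(Z\sd U)$ for all $U$ with $|U|\le m$ and $U\cap N(Z)\ne\emptyset$.
Then, for each $a=0,\ldots,m$, select $2s$ sets from
\[
\cV_a=\{C_Z(U)\mid |U|=m,\ |U\setminus Z|=a,\ U\cap N(Z)\ne\emptyset\}
\]
and mark their elements.
If the selection is complete, let $D$ be the union of the picks.
Execute the upper probe $Z\cup D$ if $a\ge1$, and the lower probe $Z\setminus D$ if $a\le m-1$.
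\end{enumerate}
In Step 2 we have $s\le|Y\setminus W|\le b+sR$, because the $V_i$ are disjoint and none is a subset of $W$.
In Step 5 each pick has at least $a$ elements outside $Z$ and at least $m-a$ elements in $Z$.
So all the probes are legitimate, and $O(1)$ elements are marked at each center.

\begin{lem}\label{lem:cost}
A nested pass makes $O(n^m+n^{10})$ evaluations.
\end{lem}
\begin{proof}
For a free center $Z$, let $J(Z)$ be the set of integers $j$ with $|Z|<j\le|W|$, where $W$ is the center chosen in Step 3.
If there is no such center, use $n$ in place of $|W|$.
Since $|Z\setminus W|\le b$, we have $|N^+(Z)|\le|J(Z)|+b$.

If $Z$ and $Z'$ are free and $|Z'|\ge|Z|+s$, then the choice of $W$ gives $|W|\le|Z'|$, so $J(Z)\cap J(Z')=\emptyset$.
Hence each integer lies in $J(Z)$ for at most $sb$ centers, and $\sum_Z|N^+(Z)|=O(n)$.
By symmetry, $\sum_Z|N(Z)|=O(n)$.

Step 5 therefore considers $O(n\cdot n^{m-1})$ pairs $(Z,U)$, with $O(1)$ evaluations for each.
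Step 1 makes $O(n^3)$ evaluations, and the $O(n)$ probes make $O(n^{10})$.
\end{proof}

\begin{lem}\label{lem:nested}
If a center is stuck in a nested pass, then the pass evaluates a minimizer.
\end{lem}
\begin{proof}
Suppose that $Z$ is stuck and that no minimizer is evaluated.
We work in the critical stage of $Z$.

\begin{clm}\label{clm:meet}
If $G^+\ge G^-$, then $T^+$ meets $N^+(Z)$.
If $G^-\ge G^+$, then $T^-$ meets $N^-(Z)$.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:meet}]
It suffices to prove the first statement.
We have $0<h(Z)\le2G^+$, and in particular $T^+\ne\emptyset$.

Suppose that $Z$ is not free.
Step 2 executes at $Z$ a probe $Y=Z\cup\bigcup_{i=1}^s(Z'\cup V_i)$, where $Z'$ dominates $Z$.
The elements of $Y\setminus Z$ are marked, so $Y$ avoids $T^+$.
Each set $Z'\cup V_i$ omits at least $s-R=k$ elements of $Z$, and is thus distant from every superset of $Z$.
It also satisfies $h(Z'\cup V_i)\le h(Z)$.
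By (\ref{eq:height}), $h(Y)\le(s+1)h(Z)<9sG^+$, contrary to Lemma \ref{lem:key}(ii).

So $Z$ is free.
Suppose that $T^+$ avoids $N^+(Z)$.
Then the center $W$ of Step 3 exists, and $T^+$ avoids $Z\cup W$.
For $u\in T^+$, the set $C_Z(\{u\})\subseteq T$ belongs to the family used for $(Z,W)$.
By ($*$) and Lemma \ref{lem:key}(i), that selection is complete and $h(Z\cup V_i)\le2G^+$ for all $i$.
But $W$ is free, so $f(W)<f(Z\cup V_i)$ for some $i$.
Hence $h(W)\le2G^+$, and (\ref{eq:height}) gives $h(Z\cup W)\le4G^+$.
This contradicts Lemma \ref{lem:key}(ii).
\end{proof}

In particular, $T$ meets $N(Z)$.
If $|T|\le m$, then Step 5 evaluates $Z\sd T=X^*$.
So $t^++t^-\ge m+1$, where $t^\pm=|T^\pm|$.

\begin{clm}\label{clm:pattern}
After passing to the mirror image if necessary, there are an integer $a$ with $1\le a\le m$ and a set $V\in\cV_a$ such that
\[
V\subseteq T,\qquad t^++a\ge m+1,\qquad h(Z\sd V)\le2G^+.
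\]
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:pattern}]
Suppose first that $\min\{t^+,t^-\}\le m/2$, say $t^-\le m/2$.
Put $a=m-t^-$. Then $1\le a<t^+$ and $t^++a\ge2m+1-2t^-\ge m+1$.
Let $U$ consist of $T^-$ and $a$ elements of $T^+$, chosen so that $U$ meets $N(Z)$.
The set $V=C_Z(U)\subseteq T$ satisfies $V\cup T^+=T$.
Hence $h(Z\sd V)\le G^+$ by the definition of $G^+$.

Now suppose that $t^+,t^->m/2$. We may assume $G^+\ge G^-$.
Put $a=\min\{t^+,m\}$. Then $t^++a\ge m+1$ and $m-a<t^-$.
Let $U$ consist of $a$ elements of $T^+$ and $m-a$ elements of $T^-$.
By Claim \ref{clm:meet}, we can choose $U$ to meet $N(Z)$.
For $V=C_Z(U)\subseteq T$, Lemma \ref{lem:key}(i) gives $h(Z\sd V)\le2G^+$.
\end{proof}

The selection from $\cV_a$ evaluates $Z\sd V$, which is therefore not a minimizer.
So $G^+>0$.
By ($*$), the selection is complete, and its picks $V_1,\ldots,V_{2s}$ avoid $T$ and satisfy $h(Z\sd V_i)\le2G^+$.
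Let $V_i^+=V_i\setminus Z$, and put
\[
D_1=V_1^+\cup\cdots\cup V_s^+,\qquad D_2=V_{s+1}^+\cup\cdots\cup V_{2s}^+.
\]
Step 5 executes the upper probe $Y=Z\cup D_1\cup D_2$, which avoids $T^+$.
We bound $h(Y)$.

The sets $X^*=Z\sd T$ and $Z\sd V_1$ differ in $|T|+|V_1|\ge2m+1\ge k$ elements.
Since $T$ and $V_1$ are disjoint, their union is $Z\cup T^+\cup V_1^+$.
For $2\le i\le s$, the sets $Z\cup T^+\cup V_1^+\cup\cdots\cup V_{i-1}^+$ and $Z\sd V_i$ differ in at least $t^++a+m\ge2m+1\ge k$ elements.
Their union is $Z\cup T^+\cup V_1^+\cup\cdots\cup V_i^+$.
The same reasoning applies to $V_{s+1},\ldots,V_{2s}$.
Thus (\ref{eq:height}) and $h(X^*)=0$ give
\[
h(Z\cup T^+\cup D_j)\le2sG^+\qquad(j=1,2).
\]

The set $X=Z\cup T^+\cup D_j$ avoids $E(Y)$, because $E(Y)$ is disjoint from $Y$ and its elements are marked.
Moreover, $Y\setminus X=D_{3-j}$ has at least $s$ elements, and $X\setminus Y=T^+$.
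By Lemma \ref{lem:ascent}(b),
\[
h(Z\cup D_j)\le2sG^++\frac R\kappa h(Y)\le2sG^++\frac14h(Y)\qquad(j=1,2).
\]
Finally, $Z\cup D_1$ and $Z\cup D_2$ are distant, and their union is $Y$.
So $h(Y)\le4sG^++h(Y)/2$, that is, $h(Y)\le8sG^+<9sG^+$.
This contradicts Lemma \ref{lem:key}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute the families of Corollary \ref{cor:nested}.
Starting from each of them, repeat the following $R_1$ times.
Run a nested pass on the current family, replace the family by the sets $Z\sd\{e\}$ with $e$ marked at $Z$, and evaluate these sets.

If the current family is $b$-nested and at most $r$ elements are marked at each center, then the next family is $\max\{2br,b+4\}$-nested.
Indeed, a new set of cardinality $j$ comes from a center of cardinality $j\pm1$.
Also, if new sets $Z',W'$ with $|Z'|\le|W'|$ come from $Z,W$, then $|Z|\le|W|+2$.
This gives $|Z\setminus W|\le b+2$, and hence $|Z'\setminus W'|\le b+4$.
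So all the families are $O(1)$-nested.

Suppose that no minimizer is ever evaluated.
Then one of the initial families has a member with $1\le d\le R_1$.
By Lemma \ref{lem:nested}, the least value of $d$ on the current family decreases with every pass.
It reaches $0$ within $R_1$ passes, a contradiction.

By Corollary \ref{cor:nested} and Lemma \ref{lem:cost}, the number of evaluations is $O(n^m+n^{15})$.
Each of the $O(n^m)$ pairs $(Z,U)$ in Step 5 costs $O(n^3)$ operations.
All other work takes $O(n^c)$ operations for an absolute constant $c$.
Outside Lemma \ref{lem:game}, every number computed from $f$ is a linear combination of $O(1)$ values of $f$, with rational coefficients of $O(\log n)$ bits.
The algorithm is therefore strongly polynomial.
\end{proof}

\begin{rem}
If only evaluations are counted, Lemma \ref{lem:game} holds with $O(n^2)$ rounds.
Take for $w$ a centerpoint \cite[Section 1.4]{matousek} of the incidence vectors of the sets $X$ that have not yet satisfied the required inequality.
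Every closed half-space containing $w$ contains at least a $1/(n+1)$ fraction of these vectors, so each round removes such a fraction.
A probe then costs $O(n^6)$ evaluations, and the list of Corollary \ref{cor:list} has $O(n^3)$ members.
The total becomes $O(n^m+n^9)$, so the query complexity itself is $\Theta(n^{\lfloor k/2\rfloor})$ already for $k\ge18$.
\end{rem}

\section{Applications}\label{sec:app}
For fixed $q\ge3$, the dichotomy of \cite[Theorem 4.2]{mizutani} says that minimizing integer-valued $p/q$-submodular functions takes polynomial time if $p>\binom{q-1}2$, and exponentially many evaluations otherwise.
Example \ref{ex:pq} and Theorem \ref{thm:main} with $k=2q-3$ strengthen the tractable side.

\begin{cor}
Fix $q\ge3$ and $\binom{q-1}2<p\le\binom q2$.
A rational-valued $p/q$-submodular function can be minimized in strongly polynomial time with $O(n^{q-2}+n^{15})$ evaluations.
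In particular, $2/3$-submodular functions can be minimized in strongly polynomial time.
\end{cor}

Subtracting a modular function preserves $k$-distant submodularity.
Minimizing $X\mapsto f(X)-x(X)$ therefore gives the following.

\begin{cor}
Fix $k$, and let $f$ be a rational-valued $k$-distant submodular function.
Given $x\in\mathbb{Q}^S$, one can decide in strongly polynomial time whether $x(X)\le f(X)$ for all $X\subseteq S$, and find a most violated inequality if not.
The number of evaluations is $O(n^{\lfloor k/2\rfloor}+n^{15})$.
\end{cor}

The other application in \cite{mizutani} is a special case of weighted matroid intersection under the minimum rank oracle.
Oki \cite{oki} has since solved that problem for all matroids in strongly polynomial time, so we do not pursue it.

\section{A matching lower bound}\label{sec:lower}
For $V\subseteq S$ with $|V|=m$, define
\[
f_V(X)=\begin{cases}
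-1&\text{if }X=V,\\
0&\text{if }|X|<m,\\
n-|X|&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:hidden}
The function $f_V$ is $2m$-distant submodular, and hence $k$-distant submodular.
\end{lem}
\begin{proof}
Let $X$ and $Y$ be incomparable, with $|X\sd Y|\ge2m$ and $|X|\ge|Y|$.

If $|Y|<m$, then $|X|>m$.
So $f_V(Y)=f_V(X\cap Y)=0$ and $f_V(X)\ge f_V(X\cup Y)$, which gives (\ref{eq:sub}).

If $|Y|\ge m$ and neither set is $V$, then $f_V(X)+f_V(Y)=(n-|X\cup Y|)+(n-|X\cap Y|)$.
This suffices, because $f_V(A)\le n-|A|$ for all $A$.

In the remaining case, one set is $V$ and the other is a set $A$ with $|A|\ge m$ that does not include $V$.
Then $f_V(A\cap V)=0$ and $f_V(A\cup V)\le n-|A|-1=f_V(A)+f_V(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The unique minimizer of $f_V$ is $V$.
Away from $V$, the function $f_V$ agrees with the function $f_0$ that equals $0$ for $|X|<m$ and $n-|X|$ for $|X|\ge m$.

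Consider an algorithm that makes at most $Q$ evaluations, and fix its random choices.
When answered according to $f_0$, it evaluates at most $Q$ sets and outputs at most one more.
If $V$ is none of these sets, the algorithm behaves in the same way on $f_V$ and fails.
For uniformly random $V$, its success probability is thus at most $(Q+1)/\binom nm$.
By Lemma \ref{lem:hidden} every $f_V$ is a valid input, so this ratio is at least $2/3$.
\end{proof}

\end{document}
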